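\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\frko}{\mathfrak o}
\newcommand{\frkp}{\mathfrak p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\ua}{\underline a}
\newcommand{\vep}{\varepsilon}
\newcommand{\Hn}{\mathcal H_n(\frko)^{\mathrm{nd}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the formula for the extended GK datum]{A short proof of the explicit formula for the extended Gross-Keating datum}
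\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the formula of Cho, Ikeda, Katsurada, Lee and Yamauchi for the extended Gross-Keating datum of a quadratic form over a finite unramified extension of $\ZZ_2$. The proof makes no use of reduced forms. It also turns a pre-optimal form into an optimal one by an effective triangular change of basis.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

{\bf Background.}
B. Gross and K. Keating \cite{GK} expressed the intersection number of three modular correspondences through a new invariant of ternary quadratic forms over $\ZZ_p$. T. Ikeda and H. Katsurada \cite{IK1} studied this invariant $\GK(B)$ for half-integral symmetric matrices $B$ of any degree and refined it to the extended GK datum $\EGK(B)$, which determines the Siegel series of $B$ (cf. \cite{IK2}).

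The definition of $\GK(B)$ involves a maximum over all bases of a lattice, and over a dyadic field a Jordan splitting need not attain it. For unramified dyadic fields, S. Cho, T. Ikeda, H. Katsurada, C.-h. Lee and T. Yamauchi \cite{CIKLY} introduced pre-optimal forms, and showed how to read off $\GK(B)$, $\EGK(B)$ and a naive EGK datum from such a form. Their formula is applied in \cite{Cho} and \cite{CY}, and implemented in \cite{Lee}. Its proof starts from two main theorems of \cite{IK1}: the existence of reduced forms, and the identity $|\GK(B)|=\Delta(B)$, where $\Delta(B)$ is a corrected order of the discriminant. It continues with a case analysis on reduced forms \cite[Proposition 3.1]{CIKLY} and an exchange argument for optimal bases \cite[Theorem 2.1]{CIKLY}.

\medskip
{\bf Main results.}
We give a new proof of this formula, that is, of Theorems 3.1, 4.2 and 4.3 of \cite{CIKLY} (cf. Theorems \ref{th.GK}, \ref{th.EGK} and \ref{th.naive}), and of the existence of pre-optimal forms (cf. Proposition \ref{prop.exist}). A convention on grouping components, which is implicit in \cite{CIKLY} and necessary for the formula, is explained in Remark \ref{rem.inverted}.

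The idea is to attach weights $a_i$ to the vectors of a basis as Gross and Keating do, but without ordering them. Such a basis defines two quadratic forms over the residue field. We always have $\sum a_i\le\Delta(B)$, with equality exactly when neither form has a singular vector, and a singular vector allows one weight to be raised by one (cf. Lemma \ref{lem.key}). So we append the components of $B$ one at a time and raise the new weights until equality holds. The inequality, applied to the leading blocks of $B$, then shows that the resulting basis is optimal. Since the change of basis is triangular, the signs in $\EGK(B)$ can be computed from $B$ itself. The only result on the Gross-Keating invariant that we quote is that $\EGK(B)$ is well defined.

Several ingredients have earlier sources. The induction on components, and the computation of the new entries as differences of $\Delta$, come from \cite{CIKLY}; Lemma 3.1 there raises a weight in a special situation. The invariant $\Delta$ and the restriction of weights to a sublattice are taken from \cite[Definition 0.3 and Lemma 1.2]{IK1}. Our Lemma \ref{lem.key} is an elementary substitute for \cite[Theorem 0.1]{IK1}, and should be compared with the characterization of optimal forms in \cite[Section 5]{IK1}. Weighted bases and their residue forms are a concrete version of the norms on quadratic spaces of Springer \cite{Sp}, Goldman and Iwahori \cite{GI}, and Bruhat and Tits \cite{BT}; see also \cite{ET}. The two changes of basis in Proposition \ref{prop.exist} are classical over $\ZZ_2$ (cf. \cite[Chapter 15]{CS} and \cite[Section 6]{CIKLY}).

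\medskip
{\bf The structure of the paper.}
Section 1 contains the definitions. In Section 2, we extract from the definition of a pre-optimal form the inequality needed later, and we show that pre-optimal forms exist. In Section 3, we construct an optimal basis and obtain $\GK(B)$. In Section 4, we deduce the formulas for $\EGK(B)$ and for a naive EGK datum.

\medskip
{\bf Notation.}
Except in Theorem \ref{th.odd}, $F$ is a finite unramified extension of $\QQ_2$, with ring of integers $\frko$, maximal ideal $\frkp=2\frko$, normalized valuation $\ord$ and Hilbert symbol $\langle\ ,\ \rangle$. Every element of $\frko/\frkp$ is a square. The extension $F(\sqrt d)/F$ is unramified or trivial for $d\in1+4\frko$, and ramified for $d\in1+2\frko^\times$.

For a symmetric matrix $A$, we write $A[X]={}^t\!XAX$, and $A^{(m)}$ is its upper left block of degree $m$. Orthogonal sums are denoted by $\perp$. The sum of the entries of a sequence $\ua$ is $|\ua|$.

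\section{The extended GK datum}

Let $\Hn$ be the set of non-degenerate symmetric matrices $B=(b_{ij})$ of degree $n$ with $b_{ii},2b_{ij}\in\frko$. For a quadratic form $Q$ put $(x,y)=Q(x+y)-Q(x)-Q(y)$. The \emph{matrix} of a basis $\psi_1,\dots,\psi_n$ is $\bigl(\frac12(\psi_i,\psi_j)\bigr)$. We regard $B\in\Hn$ as the matrix of a basis $e_1,\dots,e_n$ of a quadratic $\frko$-lattice $L$.

\begin{definition}
The invariant $\GK(B)$ is the lexicographically greatest non-decreasing sequence $(a_1,\dots,a_n)\in\ZZ_{\ge0}^n$ for which $L$ has a basis $\psi_1,\dots,\psi_n$ with
\begin{equation}\label{eq.weights}
\ord Q(\psi_i)\ge a_i,\qquad \ord(\psi_i,\psi_j)\ge\frac{a_i+a_j}2\qquad(1\le i,j\le n).
\end{equation}
A basis which satisfies \eqref{eq.weights} for this greatest sequence is called \emph{optimal}, and so is its matrix.
\end{definition}

Let $A$ be a non-degenerate symmetric matrix of degree $n$ over $F$, and put $D_A=(-4)^{[n/2]}\det A$. For even $n$, put $\xi_A=1$, $-1$ or $0$ according as $F(\sqrt{D_A})/F$ is trivial, unramified quadratic or ramified. If $A$ is equivalent over $F$ to $\diag(c_1,\dots,c_n)$, its Clifford invariant is
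\begin{equation}\label{eq.eta}
\eta_A=\langle-1,-1\rangle^{[(n+1)/4]}\langle-1,\det A\rangle^{[(n-1)/2]}\prod_{i<j}\langle c_i,c_j\rangle .
\end{equation}
The empty matrix has $\det=\xi=\eta=1$.

\begin{definition}\label{def.EGK}
Let $m_1<\dots<m_t$ be the distinct entries of $\GK(B)$, let $n_1,\dots,n_t$ be their multiplicities, and put $n_j^*=n_1+\dots+n_j$. Take an optimal form $B'$ equivalent to $B$ over $\frko$. Let $\zeta_j$ be the invariant $\xi$ or $\eta$ of $B'^{(n_j^*)}$ according as $n_j^*$ is even or odd. Then
\[\EGK(B)=(n_1,\dots,n_t;m_1,\dots,m_t;\zeta_1,\dots,\zeta_t).\]
The $\zeta_j$ are independent of the choice of $B'$ by \cite[Theorem 0.4]{IK1}.
\end{definition}

We write the invariant $\Delta$ of \cite{IK1} in the form
\[
\Delta(A)=\ord\det(2A)-\delta(A),\qquad
\delta(A)=\begin{cases}
0&\text{if $n$ is even and $\xi_A\ne0$,}\\
2&\text{if $n$ is even and $\ord\det A$ is odd,}\\
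1&\text{otherwise.}
\end{cases}
\]
The number $\delta(A)$ depends only on the quadratic space over $F$. Hence
\[\Delta(A[X])=\Delta(A)+2\ord\det X\qquad(X\in\GL_n(F)),\]
and we may speak of $\Delta$ of a lattice. For odd $n$ we have $\Delta(A)=\ord D_A$. For even $n$, the integer $\Delta(A)$ is even if and only if $\xi_A\neq0$.

An \emph{even plane} is a matrix $K=\left(\begin{smallmatrix}a&b/2\\b/2&c\end{smallmatrix}\right)$ with $a,c\in\frko$ and $b\in\frko^\times$. Since $D_K\in b^2(1+4\frko)$, we have $\xi_K\ne0$. Since $D_{A\perp2^kK}=4^kD_AD_K$, adding $2^kK$ to $A$ preserves the parity of $\ord\det A$, and
\begin{equation}\label{eq.plane}
\delta(A\perp2^kK)=\delta(A),\qquad \Delta(A\perp2^kK)=\Delta(A)+2k.
\end{equation}

\section{Pre-optimal forms}

We consider matrices given together with a decomposition
\[B=2^{k_1}C_1\perp\dots\perp2^{k_r}C_r\qquad(k_s\ge0),\]
where each $C_s$ is an even plane or a unimodular diagonal matrix of degree $1$ or $2$. We call the $s$-th component \emph{even}, \emph{single} or \emph{double} accordingly, and we call $k_s$ its \emph{exponent}. Let $B^{[s]}$ be the sum of the first $s$ components, and put $\delta_s=\delta(B^{[s]})$. The \emph{weight} of the $s$-th component is
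\[
w_s=\begin{cases}
k_s&\text{if $C_s$ is even,}\\
k_s+1+\delta_{s-1}-\delta_s&\text{if $C_s$ is single,}\\
k_s+1&\text{if $C_s$ is double.}
\end{cases}
\]
For a single component, let $A$ be whichever of $B^{[s-1]}$ and $B^{[s]}$ has even degree. Then $w_s$ is given by the following table, as in \cite[Theorem 3.1]{CIKLY}.
\[
\begin{array}{c|ccc}
&\ \xi_A\ne0\ &\ \xi_A=0,\ \ord\det A\text{ even}\ &\ \ord\det A\text{ odd}\ \\ \hline
\deg B^{[s]}\text{ odd}&k_s&k_s+1&k_s+2\\
\deg B^{[s]}\text{ even}&k_s+2&k_s+1&k_s
\end{array}
\]

\begin{definition}[{\cite[Definition 2.2]{CIKLY}}]
The form $B$ is \emph{pre-optimal} if the following hold.
\begin{itemize}
\item[(PO1)] For each $k$, the diagonal components of exponent $k$ have total degree at most $2$, and the even components of exponent $k$ are consecutive.
\item[(PO2)] Let $s<t$. If $C_s$ and $C_t$ are both diagonal or both even, then $k_s\le k_t$. If only $C_s$ is diagonal, then $k_s\le k_t-1$. If only $C_t$ is diagonal, then $k_s\le k_t+1$.
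\item[(PO3)] If $C_s$ is double, then either $\deg B^{[s]}$ is even and $\xi_{B^{[s-1]}}=\xi_{B^{[s]}}=0$, or $\deg B^{[s]}$ is odd and $\ord\det B^{[s-1]}+k_s$ is even.
\item[(PO4)] If $C_s$ is diagonal, $C_{s-1}$ is even and $k_{s-1}=k_s+1$, then $w_s>k_s$.
\item[(PO5)] If $C_s$ is diagonal, $C_{s+1}$ is even and $k_{s+1}=k_s+1$, then $w_s=k_s$.
\item[(PO6)] If $C_s$ is diagonal, $\deg B^{[s]}$ is even, and the next diagonal component has exponent $k_s+1$, then $\xi_{B^{[s]}}=0$.
\end{itemize}
\end{definition}

In \cite{CIKLY}, (PO4) and (PO5) are written out in terms of $\xi$ and $\ord\det$; the table translates one wording into the other. Sections 3 and 4 use only the following property.

\begin{definition}
The form $B$ is \emph{monotone} if it satisfies (PO3) and
\begin{equation}\label{eq.mono}
w_{s-1}\le\min(w_s,\,k_s+1)\qquad(2\le s\le r).
\end{equation}
\end{definition}

Two single components $C_{s-1},C_s$ of the same exponent $k$ form an \emph{inverted pair} if $w_{s-1}=k+2$. In that case $(\delta_{s-2},\delta_{s-1},\delta_s)$ is $(2,1,2)$ or $(1,0,1)$. Hence $w_s=k$, and the pair can be \emph{merged} into a double component satisfying (PO3). Merging does not change the matrix $B$.

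\begin{remark}\label{rem.inverted}
In \cite{CIKLY}, such a pair is treated as one component; see step (2.1) in the proof of Proposition 2.1 there, and Example 2.1 (5.1), (6.1). This convention is not among (PO1)--(PO6), but the formula for $\GK(B)$ fails whenever an inverted pair is left unmerged, because the weights then decrease. For example, $(1)\perp(-4)\perp(4)$ with three single components has weights $(0,4,2)$, while its GK invariant is $(0,3,3)$.
\end{remark}

\begin{lemma}\label{lem.mono}
A pre-optimal form is monotone once its inverted pairs, if any, are merged.
\end{lemma}

\begin{proof}
We first prove \eqref{eq.mono}, before merging, when $C_{s-1},C_s$ is not an inverted pair. Put $k=k_s$. As $w_s\ge k$, we may assume that $w_{s-1}>k$, and we must show that $w_{s-1}=k+1\le w_s$.

If $C_{s-1}$ is even, then (PO2) forces $C_s$ to be diagonal and $w_{s-1}=k_{s-1}=k+1$, so (PO4) applies. Let $C_{s-1}$ be diagonal. Then $k_{s-1}\ge w_{s-1}-2\ge k-1$. By (PO2) and (PO5), $C_s$ is diagonal too, and $k_{s-1}$ is $k-1$ or $k$.
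\begin{itemize}
\item Let $k_{s-1}=k-1$. Then $w_{s-1}=k+1$, $C_{s-1}$ is single, and $\delta_{s-2}=2$ by (PO6). So either $C_s$ is double, or $\deg B^{[s]}$ and $\ord\det B^{[s]}$ are both even. In both cases $w_s\ge k+1$.
\item Let $k_{s-1}=k$. Both components are single by (PO1). The pair is not inverted, so $w_{s-1}=k+1$ and $\delta_{s-2}=\delta_{s-1}=1$. The parities of the degree and of $\ord\det$ are the same for $B^{[s]}$ as for $B^{[s-2]}$. Hence $\delta_s\ne2$ and $w_s\ge k+1$.
\end{itemize}

Inverted pairs are disjoint by (PO1). Merging a pair of exponent $k$ gives a component of weight $k+1$ and changes no other weight. Its successor has exponent at least $k+1$ by (PO1) and (PO2), and an unmerged predecessor has weight at most $k+1$ by the above. So \eqref{eq.mono} holds everywhere after merging.
\end{proof}

\begin{proposition}\label{prop.exist}
Every $B\in\Hn$ is equivalent over $\frko$ to a pre-optimal form without inverted pairs.
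\end{proposition}

\begin{proof}
If $(L,L)=\frkp^k$, we can split off a vector with $\ord(x,x)=k$ or, failing that, two vectors with $\ord(x,y)=k$. Thus $L$ is an orthogonal sum of single and even components. Suppose that three single components $\frko x_0,\frko x_1,\frko x_2$ have the same exponent $k$. Choose units $c_j$ with $Q(x_0+c_jx_j)\in\frkp^{k+1}$ for $j=1,2$. These two vectors span an even component of exponent $k+1$, which splits off from $\frko x_0\perp\frko x_1\perp\frko x_2$. So we may assume that the single components form a matrix $T=\diag(t_1,\dots,t_l)$, where the $\ord t_i$ are non-decreasing and no three are equal.

For $i=2,4,\dots$ in turn, do the following if $\ord t_{i+1}=\ord t_i+1$ and $\xi_{T^{(i)}}\ne0$. Put $c=t_{i+1}/t_i$, and replace the basis vectors $x_i,x_{i+1}$ of $T$ by the orthogonal vectors $x_i+x_{i+1}$ and $x_{i+1}-cx_i$. This multiplies $t_i$ and $t_{i+1}$ by $1+c\in1+2\frko^\times$, and so makes $\xi_{T^{(i)}}=0$. At the end $T$ is pre-optimal. Merge its inverted pairs. It remains pre-optimal, and by Lemma \ref{lem.mono} the numbers $\mu_s=\min(w_s,k_s+1)$ are non-decreasing along $T$.

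Finally, insert the even components in the order of their exponents. Place those of exponent $m$ after the diagonal components with $\mu_s<m$ and before those with $\mu_s\ge m$. By \eqref{eq.plane} and the sentence containing it, this preserves the weights of the diagonal components and (PO1), (PO3), (PO6). If $\mu_s<m$, then $k_s\le m-1$, and equality forces $w_s=k_s$. If $\mu_s\ge m$, then $k_s\ge m-1$, and equality forces $w_s>k_s$. This gives (PO2), (PO4) and (PO5).
\end{proof}

\section{The formula for the GK invariant}

Let $\ua=(a_1,\dots,a_n)$ be the sequence obtained from $(w_1,\dots,w_r)$ by writing each $w_s$ exactly $\deg C_s$ times. We call the integers $\deg B^{[s]}$ $(0\le s\le r)$ the \emph{breaks} of $B$.

\begin{theorem}\label{th.GK}
Let $B$ be a pre-optimal form with its inverted pairs merged or, more generally, any monotone form. Then $\GK(B)=\ua$. Moreover, $B[U]$ is optimal for some upper triangular unipotent matrix $U\in\GL_n(\frko)$.
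\end{theorem}

The proof rests on two lemmas about bases whose weights are not ordered.

\begin{definition}
A \emph{weighted basis} of a non-degenerate quadratic space over $F$ is a basis $\psi_1,\dots,\psi_n$ together with arbitrary integers $a_1,\dots,a_n$ satisfying \eqref{eq.weights}. For $k\in\ZZ$ put
\[\Lambda_k=\bigoplus_{a_i\equiv k\bmod2}\frko\,2^{(k-a_i)/2}\psi_i .\]
A vector $x\in\Lambda_k\setminus2\Lambda_k$ is \emph{singular} if $Q(x)\in\frkp^{k+1}$ and $(x,\Lambda_k)\subset\frkp^{k+1}$. The weighted basis is \emph{regular} if there is no singular vector for any $k$.
\end{definition}

For $x\in\Lambda_k$ we have
\begin{equation}\label{eq.Lambda}
\ord Q(x)\ge k,\qquad\ord(x,\psi_i)\ge\frac{k+a_i}2\qquad(1\le i\le n).
\end{equation}
Thus $2^{-k}Q$ induces a quadratic form on $\Lambda_k/2\Lambda_k$, the \emph{residue form}, and being singular is a property of the class of $x$ in this space. Since $\Lambda_{k+2}=2\Lambda_k$, only the parity of $k$ matters. We use two operations.

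\emph{Rescaling.} Replace $(\psi_i,a_i)$ by $(2^t\psi_i,a_i+2t)$ with $t\in\ZZ$. This does not change any $\Lambda_k$.

\emph{Raising.} Let $k=a_j$, and let $x\in\Lambda_k$ be a singular vector whose coefficient at $\psi_j$ is $1$. All the inequalities \eqref{eq.Lambda} are then strict: this is the definition of a singular vector, except when $a_i\not\equiv k\bmod 2$, and then $(k+a_i)/2$ is not an integer. Hence replacing $(\psi_j,k)$ by $(x,k+1)$ gives a weighted basis again.

\begin{lemma}\label{lem.key}
A weighted basis with matrix $A$ satisfies $a_1+\dots+a_n\le\Delta(A)$. Equality holds if and only if it is regular.
\end{lemma}

\begin{proof}
Put $d=\Delta(A)-\sum a_i$. Expanding the determinant gives $\ord\det(2A)\ge\sum a_i$, so $d\ge-2$. Rescaling preserves $d$, and raising lowers it by $1$. If the basis is not regular, some coordinate of a singular vector in the defining basis of $\Lambda_k$ is a unit, so after rescaling and dividing by this unit we can raise. Since $d\geq-2$, we reach a regular basis after finitely many steps. It therefore suffices to show that $d=0$ for a regular basis. We use induction on $n$.

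(1) Suppose that $\ord(\psi_i,\psi_j)=(a_i+a_j)/2$ for some $i,j$. Then $i\ne j$, because $(\psi_i,\psi_i)=2Q(\psi_i)$. After renumbering and rescaling, we may assume that $(i,j)=(1,2)$, that $a_1=a_2=0$, and that every weight is $0$ or $1$. The matrix of $P=\frko\psi_1+\frko\psi_2$ is an even plane, so $(\ ,\ )$ is unimodular on $P$. For $l\ge3$ we have $(\psi_l,P)\subset\frkp^{a_l}$. Hence $\psi_l=\psi_l'+p_l$ with $\psi_l'\perp P$ and $p_l\in2^{a_l}P$, and
\[Q(\psi_l')\equiv Q(\psi_l)\bmod\frkp^{2a_l},\qquad(\psi_l',\psi_m')\equiv(\psi_l,\psi_m)\bmod\frkp^{a_l+a_m}.\]
So $(\psi_l',a_l)_{l\ge3}$ is a weighted basis of the orthogonal complement of $P$. Its lattices $\Lambda_k'$ satisfy $\Lambda_0=P\perp\Lambda_0'$, and the residue forms on $\Lambda_1'$ and $\Lambda_1$ are isometric. It is therefore regular. It has the same $d$ by \eqref{eq.plane}, so $d=0$ by induction.

(2) Otherwise $(\Lambda_k,\Lambda_k)\subset\frkp^{k+1}$ for all $k$. Each residue form is then diagonal, hence the square of a linear form, and this linear form is injective by regularity. So there is at most one weight of each parity, and $\ord Q(\psi_i)=a_i$. This settles $n\le1$. If $n=2$, renumber and rescale so that $(a_1,a_2)=(0,1)$. Then $Q=uX^2+2tXY+2vY^2$ with $u,v\in\frko^\times$ and $t\in\frko$, and $D_A=4(t^2-2uv)$. If $t\in\frkp$, then $\Delta(A)=3-2=1$. If $t$ is a unit, then $D_A\in4t^2(1+2\frko^\times)$ and $\Delta(A)=2-1=1$. In both cases $d=0$.
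\end{proof}

\begin{lemma}\label{lem.extend}
Let $M$ be the lattice spanned by a regular weighted basis whose weights are at most $k+1$, and let $\Lambda_j$ be the associated lattices. Let $e$ be a vector orthogonal to $M$ with $\ord Q(e)=k$, and let $b$ be an integer with
\[k\le b\le\Delta(M\perp\frko e)-\Delta(M).\]
Then there is a vector $y\in\sum_{k\le j<b}\Lambda_j\subset M$ such that appending $(e+y,b)$ gives a weighted basis.
\end{lemma}

\begin{proof}
For $j\ge k$, a weight $a_i\le k+1$ with $a_i\equiv j\bmod2$ is at most $j$. Hence $\Lambda_j\subset M$.

For $b=k$ take $y=0$. Suppose that $y$ has been found for some $b<\Delta(M\perp\frko e)-\Delta(M)$. The old weights have sum $\Delta(M)$ by Lemma \ref{lem.key}, so by the same lemma the enlarged basis has a singular vector. Its residue class involves $e+y$, since the basis of $M$ is regular. After multiplication by a scalar, it is therefore of the form $e+y+z$ with $z\in\Lambda_b$. Raising replaces $(e+y,b)$ by $(e+y+z,b+1)$.
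\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.GK}]
By Lemma \ref{lem.mono}, $B$ is monotone in either case. In particular $\ua$ is non-decreasing. We have $\Delta(B^{[s]})-\Delta(B^{[s-1]})=w_s\deg C_s$. Indeed, this is \eqref{eq.plane} for an even component and the definition of $w_s$ for a single one, while for a double one (PO3) gives $\delta_s=\delta_{s-1}$. Hence
\begin{equation}\label{eq.sum}
a_1+\dots+a_m=\Delta(B^{(m)})\qquad\text{for every break }m.
\end{equation}

(1) We construct vectors $\psi_i\in e_i+\sum_{j<i}\frko e_j$ satisfying \eqref{eq.weights}, one component at a time. Suppose that $\psi_1,\dots,\psi_m$ have been found, where $m=\deg B^{[s-1]}$. Let $M$ be the lattice they span, and put $k=k_s$. This weighted basis is regular by \eqref{eq.sum} and Lemma \ref{lem.key}, and its weights are at most $k+1$ by \eqref{eq.mono}.

If $C_s$ is even, append $e_{m+1}$ and $e_{m+2}$ with weight $k$. If $C_s$ is single, apply Lemma \ref{lem.extend} with $e=e_{m+1}$ and $b=w_s$. If $C_s$ is double, then (PO3) gives $\delta(M\perp\frko e)\le\delta(M)$ for $e=e_{m+1}$ and for $e=e_{m+2}$. So Lemma \ref{lem.extend} applies to each of them with $b=k+1$. It yields $\psi_{m+1}=e_{m+1}+y$ and $\psi_{m+2}=e_{m+2}+y'$ with $y,y'\in\Lambda_k\subset M$. It remains to check their product $(\psi_{m+1},\psi_{m+2})=(\psi_{m+1},y')$. By \eqref{eq.Lambda} its order is at least $k+\frac12$, hence at least $k+1$.

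(2) We show that this basis is optimal. Let $\GK(B)=(b_1,\dots,b_n)$, and let $\phi_1,\dots,\phi_n$ be an optimal basis. For a break $m$, Gaussian elimination over $\frko$ gives a basis $x_1,\dots,x_m$ of $\frko e_1+\dots+\frko e_m$ with $x_i\in\frko\phi_i+\dots+\frko\phi_n$. Since the $b_i$ are non-decreasing, $(x_i,b_i)_{i\le m}$ is a weighted basis. By Lemma \ref{lem.key} and \eqref{eq.sum},
\[b_1+\dots+b_m\le a_1+\dots+a_m.\]
Suppose that $\GK(B)\ne\ua$, and let $i$ be the first index where they differ. Then $b_i>a_i$ by (1). The last index $m$ with $a_m=a_i$ is a break, and $b_j\ge b_i>a_j$ for $i\le j\le m$. This contradicts the inequality above.
\end{proof}

\begin{remark}
The construction is effective. Each vector is raised at most twice. A singular vector is found by linear algebra over $\frko/\frkp$, because a residue form is the square of a linear form on the radical of its bilinear form.
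\end{remark}

\section{The formulas for the extended GK datum and a naive EGK datum}

Let $B$ and $\ua$ be as in Theorem \ref{th.GK}. For a break $i$ we write $\eta_i=\eta_{B^{(i)}}$ and, if $i$ is even, $\xi_i=\xi_{B^{(i)}}$.

\begin{theorem}\label{th.EGK}
In the notation of Definition \ref{def.EGK}, every $n_j^*$ is a break, and
\[\EGK(B)=(n_1,\dots,n_t;m_1,\dots,m_t;\zeta_1,\dots,\zeta_t),\qquad
\zeta_j=\begin{cases}\xi_{n_j^*}&\text{if $n_j^*$ is even,}\\ \eta_{n_j^*}&\text{if $n_j^*$ is odd.}\end{cases}\]
\end{theorem}

\begin{proof}
The sequence $\GK(B)=\ua$ is constant on each component, so $n_j^*$ is a break. The optimal form $B[U]$ of Theorem \ref{th.GK} satisfies $B[U]^{(m)}=B^{(m)}[U^{(m)}]$ for all $m$, since $U$ is upper triangular.
\end{proof}

Merging only removes breaks, so Theorem \ref{th.EGK} also holds for a pre-optimal form with unmerged inverted pairs.

\begin{definition}[{\cite[Section 4]{CIKLY}}]
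A \emph{naive EGK datum} is an element $(a_1,\dots,a_n;\vep_1,\dots,\vep_n)$ of $\ZZ_{\ge0}^n\times\{0,\pm1\}^n$ with the following properties.
\begin{itemize}
\item[(N1)] The $a_i$ are non-decreasing.
\item[(N2)] For even $i$, we have $\vep_i\ne0$ exactly when $a_1+\dots+a_i$ is even.
\item[(N3)] For odd $i$, we have $\vep_i\neq0$.
\item[(N4)] $\vep_1=1$.
\item[(N5)] If $2\le m<n$, and $m$ and $a_1+\dots+a_m$ are even, then $\vep_{m+1}=\vep_{m-1}\vep_m^{a_m+a_{m+1}}$.
\end{itemize}
It is a naive EGK datum \emph{of $B$} if moreover $(a_1,\dots,a_n)=\GK(B)$ and $\vep_{n_j^*}=\zeta_j$ for all $j$.
\end{definition}

\begin{theorem}\label{th.naive}
For $1\le i\le n$ put
\[
\vep_i=\begin{cases}
\xi_i&\text{if $i$ is an even break,}\\
\eta_i&\text{if $i$ is an odd break,}\\
\eta_{i+1}\xi_{i+1}^{a_i}&\text{if $i$ is odd and not a break, and $a_1+\dots+a_{i+1}$ is even,}\\
0&\text{if $i$ is even and not a break, and $a_1+\dots+a_i$ is odd,}\\
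\pm1&\text{otherwise, with any choice of sign.}
\end{cases}
\]
Then $\vep_1=1$, and for every break $l>0$ the sequence $(a_1,\dots,a_l;\vep_1,\dots,\vep_l)$ is a naive EGK datum of $B^{(l)}$.
\end{theorem}

We need two standard rules for the Clifford invariant. They play the part of \cite[Lemma 3.4]{IK1} in the original proof.

\begin{lemma}\label{lem.eta}
Let $A$ be a non-degenerate symmetric matrix over $F$.
\begin{itemize}
\item[(1)] Let $A'=A\perp(c)$ with $c\in F^\times$, and let $\xi$ be the invariant of whichever of $A$ and $A'$ has even degree. If $\xi\ne0$, then $\eta_{A'}=\eta_A\,\xi^{\ord c}$.
\item[(2)] If $K$ is an even plane, then $\eta_{A\perp2^kK}=\eta_A\,\xi_K^{\,k+\ord D_A}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=(-1)^{\deg A}$. We have $D_{A'}=\sigma cD_A$ up to squares, and $\langle\sigma c,-\sigma c\rangle=1$. So \eqref{eq.eta} gives
\begin{equation}\label{eq.step}
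\eta_{A'}\eta_A=\langle D_A,-\sigma c\rangle=\langle D_{A'},-\sigma c\rangle .
\end{equation}
If $F(\sqrt D)/F$ is unramified quadratic, then $\langle D,x\rangle=(-1)^{\ord x}$. This proves (1).

The form $K$ takes a unit value at one of $(1,0)$, $(0,1)$, $(1,1)$. Hence $2^kK$ is equivalent over $F$ to $\diag(c,-cD_K)$ with $\ord c=k$. Applying \eqref{eq.step} twice, we obtain
\[\eta_{A\perp2^kK}\,\eta_A=\langle D_{A'},-\sigma c\rangle\langle D_{A'},-\sigma cD_K\rangle=\langle D_{A'},D_K\rangle,\]
which proves (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th.naive}]
Since $B^{(l)}$ is monotone, we may assume that $l=n$. By Theorems \ref{th.GK} and \ref{th.EGK}, only (N1)--(N5) need to be checked. Conditions (N1) and (N3) are clear. Condition (N2) follows from \eqref{eq.sum} at a break, and holds by definition elsewhere. Now let $0\le m<n$, where $m$ and $a_1+\dots+a_m$ are even.

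(1) Suppose that $m$ is a break, so that $\vep_m=\xi_m\ne0$ if $m>0$. We claim that
\[\vep_{m+1}=\eta_m\xi_m^{a_{m+1}},\qquad\text{and}\qquad \vep_{m-1}=\eta_m\xi_m^{a_m}\quad\text{if }m>0.\]
This gives (N4) for $m=0$ and (N5) for $m>0$.

A single component starting at $m+1$ or ending at $m$ has weight congruent to its exponent modulo $2$, by the first column of the table. For such a component, the corresponding identity is Lemma \ref{lem.eta} (1). If the component ending at $m$ has degree $2$, the second identity is the definition of $\vep_{m-1}$. If the component starting at $m+1$ has degree $2$, then by (PO3) it is an even component $2^kK$. Then $a_{m+1}=a_{m+2}=k$, and Lemma \ref{lem.eta} (2) gives
\[\vep_{m+1}=\eta_{m+2}\xi_{m+2}^k=(\eta_m\xi_K^k)(\xi_m\xi_K)^k=\eta_m\xi_m^k.\]

(2) Suppose that $m$ is not a break. Then $m$ and $m+1$ are the indices of one component, say of exponent $k$. As $a_m=a_{m+1}$ and $\vep_m=\pm1$, condition (N5) reads $\eta_{m+1}=\eta_{m-1}$. Put $A=B^{(m-1)}$. By \eqref{eq.sum}, the integer $\ord D_A+a_m=a_1+\dots+a_m$ is even. If the component were double, we would have $a_m=k+1$, contrary to (PO3). So it is even, $a_m=k$, and Lemma \ref{lem.eta} (2) gives $\eta_{m+1}=\eta_{m-1}$.
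\end{proof}

We close with the non-dyadic case, which is \cite[Proposition 6.1]{IK1} and is recalled in \cite[Theorem 4.4]{CIKLY}. The definitions of $\GK$, $\xi$, $\eta$, $\EGK$ and of a naive EGK datum are unchanged.

\begin{theorem}\label{th.odd}
Let $F$ be a finite extension of $\QQ_p$ with $p$ odd, and let $T=\diag(t_1,\dots,t_n)\in\Hn$, where the $a_i=\ord t_i$ are non-decreasing. Put $\vep_i=\xi_{T^{(i)}}$ for even $i$ and $\vep_i=\eta_{T^{(i)}}$ for odd $i$. Then $(a_1,\dots,a_n;\vep_1,\dots,\vep_n)$ is a naive EGK datum of $T$.
\end{theorem}

\begin{proof}
Put $\Delta=\ord\det$. The given basis satisfies \eqref{eq.weights}, the equality \eqref{eq.sum} holds for every $m$, and the inequality of Lemma \ref{lem.key} follows by expanding the determinant. So part (2) of the proof of Theorem \ref{th.GK} shows that $T$ is optimal with $\GK(T)=(a_1,\dots,a_n)$. Conditions (N1)--(N4) are immediate. Lemma \ref{lem.eta} (1) holds over $F$ with the same proof, and applying it to the two entries $t_m$ and $t_{m+1}$ gives (N5).
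\end{proof}

\end{document}
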